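\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Hol}{\mathfrak{B}}
\newcommand{\Part}{\mathscr{P}}
\newcommand{\Vol}{\mathcal{V}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

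\begin{document}

\title[The spectral measure of the harmonic gasket]{Spectral Triples on the Harmonic Gasket Recover its Hausdorff Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The harmonic Sierpi\'nski gasket carries natural spectral triples, obtained as direct sums over the curves from which it is built. Lapidus and Sarhad conjectured that these triples recover, through the Dixmier trace, the Hausdorff measure of the geodesic metric. We prove this conjecture. It follows from a local Weyl law, and we also give a remainder estimate for the eigenvalue counting function. Our theorem contradicts a published assertion that the Dixmier trace yields the standard self-affine measure: we show that the two measures are mutually singular. The proof combines finite graph approximations of the gasket with a transfer operator on the complex projective line.
\end{abstract}
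\maketitle

\tableofcontents

\section{Introduction}

This paper determines the volume that noncommutative geometry assigns to the harmonic gasket. Lapidus and Sarhad \cite{LS} constructed spectral triples on this fractal and proved that they recover its geodesic distance. They conjectured that the same triples recover the Hausdorff dimension and the Hausdorff measure of that distance. We show that they do.

\bigskip

A spectral triple over a compact space $K$ consists of a representation $\pi$ of $C(K)$ on a Hilbert space, and a self-adjoint operator $D$ with compact resolvent which has bounded commutators with a dense subalgebra \cite{Connes}. The commutators describe distances, and the eigenvalues of $D$ describe dimension and volume.

\begin{definition}[{\cite{Connes}}]
Suppose that $D$ is invertible. Its \emph{spectral dimension} is
\[
\partial=\inf\{s>0:\Tr|D|^{-s}<\infty\}.
\]
If the $k$-th eigenvalue of $|D|^{-\partial}$ is $O(1/k)$ and $\Tr_\omega$ is a Dixmier trace, then the \emph{spectral measure} is the positive functional $f\in C(K)\mapsto\Tr_\omega(\pi(f)|D|^{-\partial})$.
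\end{definition}

We use only that $\Tr_\omega$ is a positive trace, that it vanishes on trace class operators, and that it takes the value $a$ on a positive operator whose $k$-th eigenvalue is asymptotic to $a/k$. For the Dirac operator of a closed spin manifold, the spectral measure is a multiple of the Riemannian volume. Christensen, Ivan and Lapidus \cite{CIL} obtained the analogous result for the Euclidean Sierpi\'nski gasket, and Guido and Isola \cite{GI} for nested fractals. In these examples every cell is a scaled copy of the whole space, and self-similarity determines the measure.

\bigskip

The harmonic gasket is the Sierpi\'nski gasket drawn in harmonic coordinates. It is the basic example of a measurable Riemannian geometry in the sense of Kusuoka and Kigami \cite{Kusuoka,Kigami93,Kigami08}. It is self-affine but not self-similar. Cells of the same generation differ exponentially in size, and their shapes are governed by noncommuting matrices. The conjecture of \cite[Section 7.1]{LS} answers yes to the following question, for each of the spectral triples of that paper.
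\begin{quote}
Is the spectral dimension equal to the Hausdorff dimension $d$ of the geodesic distance, and is the spectral measure a positive multiple of the $d$-dimensional Hausdorff measure?
\end{quote}

Two earlier lines of work bear directly on this question. Kajino \cite{Kajino12} proved that the Hausdorff and box dimensions of the geodesic distance agree, and that they control the growth of the eigenvalues of the Kusuoka Laplacian. The statement about dimensions is close to these results. In \cite{Kajino13} he also announced the Ahlfors regularity of the Hausdorff measure, and a Weyl law for that Laplacian based on Kesten's renewal theorem. We know of no published proof of this announcement and do not use it. It concerns a different operator, but its proof may well overlap with our Section 2.

Arauza Rivera \cite{AR} addressed the conjecture itself. She stated that the spectral measure is a multiple of the standard self-affine measure, which gives mass $3^{-n}$ to each cell of generation $n$, and concluded that the conjecture is false. That statement is incorrect; Remark \ref{corner-rmk} gives a short check. This does not concern her results on the stretched gasket.

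\bigskip

Let $\nu$ be the normalized Hausdorff measure of the geodesic distance. Our main result, Theorem \ref{main-thm}, gives a constant $\Vol>0$ such that
\[
\Tr_\omega\big(\pi(f)|D|^{-d}\big)=\lim_{\Lambda\to\infty}\Lambda^{-d}\Tr\big(\pi(f)1_{[-\Lambda,\Lambda]}(D)\big)=\Vol\int f\,d\nu
\]
for every continuous $f$ and every Dixmier trace. The existence of the middle limit is more than was conjectured. It fails on the Euclidean gasket, whose spectral zeta function has infinitely many poles on its critical line \cite{CIL}. On the harmonic gasket there is only one such pole. Theorem \ref{remainder-thm} adds a remainder estimate.

\bigskip

Our starting point is an idea of Landry, Lapidus and Latr\'emoli\`ere \cite{LLL}. They split the spectral triple into the triple of a finite graph and a tail, and they observe that the graph computes the geodesic distance between its vertices exactly. For their purpose, convergence in the spectral propinquity, the tail is negligible. For volume the roles are exchanged. The graph is one-dimensional and carries no mass, while the tail is a sum of linearly deformed copies of the whole triple. This reduces the spectral measure to a problem about products of matrices. The graphs then supply the metric half of the proof. Using them inside small balls, we show that the affine maps generating the gasket are infinitesimal similarities of the geodesic distance at almost every point. This is what ties the spectral measure to the Hausdorff measure.

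Several tools come from elsewhere. Transfer operators for matrix products go back to Le Page; see \cite{GL}. Measures comparable to powers of matrix norms are studied in \cite{FK}. Counting through transfer operators follows Lalley \cite{Lalley}. The tangent field is modeled on Kusuoka's \cite{Kusuoka}, though ours lives on a different measure, and the uniqueness argument for conformal measures is in the spirit of Sullivan \cite{Sullivan}. We prove the versions that we need.

Section 2 constructs $\nu$ from a transfer operator and identifies it with the Hausdorff measure. Section 3 shows that $\nu$ governs the spectrum.

\begin{notation}
A \emph{word} is a finite, possibly empty, sequence $w=w_1\cdots w_n$ in $\{1,2,3\}$, and $|w|=n$. Given matrices $A_j$ and maps $F_j$, we write $A_w=A_{w_1}\cdots A_{w_n}$ and $F_w=F_{w_1}\circ\cdots\circ F_{w_n}$. Euclidean norms are written $|\cdot|$ and operator norms $\|\cdot\|$. The letters $c,C$ denote positive constants that may change from line to line, and $a\asymp b$ means $cb\leq a\leq Cb$.
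\end{notation}

\section{Graph Approximations and the Hausdorff Measure}

\subsection{The Harmonic Gasket}

Let $u_1,u_2,u_3\in\R^2$ be unit vectors with sum zero, and let $u_j^\perp$ be a unit vector orthogonal to $u_j$. Define symmetric matrices $A_j$ and affine maps $F_j$ by
\[
A_ju_j=\tfrac35u_j,\qquad A_ju_j^\perp=\tfrac15u_j^\perp,\qquad F_j(x)=u_j+A_j(x-u_j).
\]
Then
\begin{equation}\label{identities-eq}
\det A_j=\tfrac3{25},\qquad \sum_{j=1}^3A_j^2=\tfrac35I,\qquad \tfrac15\|A_w\|\leq\|A_{wj}\|\leq\tfrac35\|A_w\|.
\end{equation}

\begin{definition}
The \emph{harmonic gasket} is the nonempty compact set $K\subseteq\R^2$ with $K=\bigcup_jF_jK$. Its \emph{cells} are the sets $K_w=F_wK$, and the \emph{vertices} of $K_w$ are the points $F_w(u_j)$. The \emph{geodesic distance} $\rho(x,y)$ is the infimum of the Euclidean lengths of the curves in $K$ from $x$ to $y$.
\end{definition}

Up to a similarity, which only changes constants, $K$ is the image of the Sierpi\'nski gasket under its harmonic coordinates. These coordinates form a homeomorphism that respects cells \cite{Kigami93}. Consequently, if neither of $v,w$ is a prefix of the other, then $K_v$ and $K_w$ meet only in common vertices. Every point has at most two infinite addresses, and a point $x$ which is not a vertex has exactly one. We write $x|n$ for its prefix of length $n$.

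The images of the sides of the original triangle are the three \emph{edges} of $K$. Their images under $F_w$ are the edges of $K_w$. We rely on the following known fact.

\begin{theorem}[{\cite{Teplyaev,Kigami08}; see also \cite{LS}}]\label{edge-thm}
Every edge is a rectifiable $C^1$ arc. An edge of $K_w$ is a shortest curve in $K_w$ between its two endpoints.
\end{theorem}

It is convenient to compute lengths with complex row vectors. Let $z_0=(1,\ii)$, so that $|z_0x|=|x|$ for every real column $x$. For a Lipschitz curve $\gamma$ in $K$ and a row $z\in\C^2$, put
\[
\ell_\gamma(z)=\int|z\gamma'(t)|\,dt.
\]
If $\gamma$ is not contained in a line, then $\ell_\gamma$ is a norm on $\C^2$. Since $|z_0A_w|$ is the Hilbert--Schmidt norm of $A_w$, we then have
\begin{equation}\label{length-eq}
\len(F_w\gamma)=\ell_\gamma(z_0A_w)\asymp\|A_w\|.
\end{equation}
This applies to the edges of $K$. For instance, the edge from $u_1$ to $u_2$ passes through $F_1(u_2)=-u_3/5$, which is not on the line through $u_1$ and $u_2$.

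A \emph{partition} is a finite set $\Part$ of words such that every infinite word has exactly one prefix in $\Part$. Its \emph{graph} is the union of the edges of the cells $K_w$, $w\in\Part$. For $0<r<1$, let $\Part(r)$ be the partition formed by the words $w$ with $\|A_w\|\leq r$ which have no shorter prefix with this property. By (\ref{identities-eq}), these words satisfy $r/5<\|A_w\|\leq r$.

Assertion (2) below is the observation from \cite{LLL} mentioned in the introduction, where the partitions consist of all words of a given length.

\begin{lemma}\label{graph-lemma}
There are constants $R\geq1$ and $c_0>0$ with the following properties.
\begin{enumerate}
\item The $\rho$-diameter of $K_w$ is at most $R\|A_w\|$.
\item If $y,z$ are vertices of cells of a partition $\Part$, then $\rho(y,z)$ is the length of a path of edges in the graph of $\Part$.
\item Every open $\rho$-ball of radius $c_0r$ is covered by four cells of $\Part(r)$.
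\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x$ have address $j_1j_2\cdots$. The points $F_{j_1\cdots j_n}(u_{j_{n+1}})$ converge to $x$. Two consecutive ones are vertices of $K_{j_1\cdots j_{n+1}}$, so they are equal or joined by an edge of length at most $C(3/5)^n$. Hence any two points of $K$ are joined by a curve of length at most some $R$. Apply $F_w$ to that curve.

(2) It suffices to consider simple arcs from $y$ to $z$. Between two consecutive visits to vertices of cells of $\Part$, such an arc stays in one cell. By Theorem \ref{edge-thm}, we may replace this piece by an edge without increasing the length. The infimum is therefore taken over finitely many paths.

(3) Suppose the center lies in $K_w$, with $w\in\Part(r)$. This cell meets at most three other cells of $\Part(r)$. A curve that starts in $K_w$ and leaves the union of these cells must cross some cell of $\Part(r)$ from one vertex to another. By Theorem \ref{edge-thm} and (\ref{length-eq}), its length is at least $c_0r$.
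\end{proof}

In particular, $\rho$ induces the usual topology of $K$. From now on, balls $B(x,r)$ and the Hausdorff measures $\Hm^s$ refer to $\rho$. Each $F_j$ multiplies the length of a curve by a factor in $[\frac15,\frac35]$, so it is Lipschitz for $\rho$.

\subsection{A Transfer Operator}

Let $\PP$ be the projective line of $\C^2$, with the metric
\[
\delta([z],[z'])=\frac{|z\wedge z'|}{|z|\,|z'|}.
\]
When a function on $\PP$ is evaluated at a nonzero vector, we mean its value at the corresponding line. Real vectors are treated as rows or columns as needed. For $s\in\C$, $\varphi\in C(\PP)$ and unit vectors $z$, set
\[
(\Lop_s\varphi)(z)=\sum_{j=1}^3|zA_j|^s\varphi(zA_j),\qquad\text{so that}\qquad(\Lop_s^n\varphi)(z)=\sum_{|w|=n}|zA_w|^s\varphi(zA_w).
\]
For $s\geq0$, put $Z_n(s)=\sum_{|w|=n}\|A_w\|^s$.

\begin{lemma}\label{pressure-lemma}
There is a number $d$ with $\frac{11}{10}<d<2$ such that $Z_n(d)\asymp1$ and $\Lop_d^n1\asymp1$, uniformly in $n$. Moreover,
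\[
\theta:=3\left(\tfrac3{25}\right)^{d/2}<1.
\]
\end{lemma}

\begin{proof}
The sequence $Z_n(s)$ is submultiplicative. Hence $k(s)=\lim Z_n(s)^{1/n}$ exists, and $Z_n(s)\geq k(s)^n$.

The $A_j$ span the symmetric matrices, so the vectors $A_jx$ span $\R^2$ whenever $x\neq0$. By compactness, $\max_j|zA_jx|\geq c$ for all unit vectors $z\in\C^2$ and $x\in\R^2$. Taking for $x$ the direction of a longest image of a unit vector under $A_v$, we get $\max_j|zA_jA_v|\geq c\|A_v\|$. Thus
\[
c^sZ_{n-1}(s)\leq\Lop_s^n1\leq Z_n(s).
\]
The sequence $\min\Lop_s^n1$ is supermultiplicative with growth rate $k(s)$, so it is at most $k(s)^n$. It follows that $Z_n(s)$ and $\Lop_s^n1$ are both comparable to $k(s)^n$.

By (\ref{identities-eq}), we have $5^{-t}k(s)\leq k(s+t)\leq(3/5)^tk(s)$ for $t\geq0$. So $k$ is continuous and strictly decreasing. Also $\Lop_21=\frac35$, whence $k(2)=\frac35$. For a unit vector $z$, the numbers $a_j=|zA_j|$ lie in $[\frac15,\frac35]$, and so $\frac45a_j\geq a_j^2+\frac3{25}$. Summing gives $\Lop_11\geq\frac65$, and $k(1)\geq\frac65$.

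Let $d\in(1,2)$ be the solution of $k(d)=1$. Then $5^{d-1}\geq\frac65$. Since $(6/5)^{10}>5$, we get $d>\frac{11}{10}$. Finally, $\theta<1$ because $(25/3)^{11/20}>3$.
\end{proof}

Let $\Hol$ be the Banach space of H\"older functions of exponent $d/2$ on $(\PP,\delta)$. We write $[\varphi]$ for the H\"older seminorm.

\begin{lemma}\label{LY-lemma}
If $\operatorname{Re}s=d$, then for all $n\geq1$ and $\varphi\in\Hol$,
\begin{equation}\label{LY-eq}
\|\Lop_s^n\varphi\|_\infty\leq C\|\varphi\|_\infty,\qquad[\Lop_s^n\varphi]\leq\theta^n[\varphi]+C|s|\,\|\varphi\|_\infty.
\end{equation}
There is a strictly positive $h\in\Hol$ with $\Lop_dh=h$.
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{pressure-lemma}. For the second, take unit vectors $z,z'$ at projective distance $\delta$, with phases chosen so that $|z-z'|\leq\sqrt2\,\delta$. For $|w|=n$, let $a=|zA_w|$ and $b=|z'A_w|$. The projective distance between $zA_w$ and $z'A_w$ is $(3/25)^n\delta/(ab)$. Since $d>1$,
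\begin{align*}
|a^s\varphi(zA_w)-b^s\varphi(z'A_w)|
&\leq\min\{a,b\}^d\,[\varphi]\left(\frac{(3/25)^n\delta}{ab}\right)^{d/2}+|a^s-b^s|\,\|\varphi\|_\infty\\
&\leq\left(\tfrac3{25}\right)^{nd/2}[\varphi]\,\delta^{d/2}+\sqrt2\,|s|\,\|A_w\|^d\,\delta\,\|\varphi\|_\infty.
\end{align*}
Summing over the $3^n$ words proves (\ref{LY-eq}).

The averages $\frac1N\sum_{n<N}\Lop_d^n1$ are bounded in $\Hol$ and bounded below by a positive constant. Any uniform limit point is a suitable $h$.
\end{proof}

Put $H(z)=|z|^dh(z)$ for nonzero $z\in\C^2$. Then $H(z)=\sum_jH(zA_j)$. Hence the numbers $H(z_0A_w)/H(z_0)$ define a probability measure on the infinite words. They tend to zero uniformly as $|w|\to\infty$, so this measure has no atoms. Its image in $K$ is a probability measure $\nu$ which vanishes on the countable set of vertices and satisfies
\begin{equation}\label{nu-eq}
\nu(K_w)=\frac{H(z_0A_w)}{H(z_0)}\asymp\|A_w\|^d.
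\end{equation}

\begin{lemma}\label{regular-lemma}
We have $\nu(B(x,r))\asymp r^d$ for $x\in K$ and $0<r<1$. Consequently $c\nu\leq\Hm^d\leq C\nu$, and $d$ is the Hausdorff dimension of $(K,\rho)$.
\end{lemma}

\begin{proof}
For small $r$, Lemma \ref{graph-lemma} shows that $B(x,r)$ contains a cell of $\Part(r/(2R))$ and is covered by four cells of $\Part(r/c_0)$. Now use (\ref{nu-eq}). The consequences are standard for Ahlfors regular measures \cite{Heinonen}.
\end{proof}

It remains to show that the density of $\Hm^d$ with respect to $\nu$ is constant. We do so by proving that the two measures transform in the same way under the maps $F_j$.

\subsection{The Tangent Field}

\begin{lemma}\label{tangent-lemma}
For $\nu$-almost every $x$, there is a line $\tau(x)\subseteq\R^2$ which is the range of every limit point of $A_{x|n}/\|A_{x|n}\|$. The field $\tau$ is measurable, and $\tau(F_wx)=A_w\tau(x)$. If we also write $\tau(x)$ for a unit vector on this line, then for every word $w$ and every Borel set $E\subseteq K$,
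\begin{equation}\label{conformal-eq}
\nu(F_wE)=\int_E|A_w\tau|^d\,d\nu.
\end{equation}
\end{lemma}

\begin{proof}
Let $e_n(x)=(3/25)^n\|A_{x|n}\|^{-2}$. This is the ratio of the smaller to the larger singular value of $A_{x|n}$. By (\ref{nu-eq}), we have $\int e_n^{d/2}\,d\nu\leq C\theta^n$. Since $e_n\leq1$ and $d<2$, the series $\sum_ne_n(x)$ converges almost everywhere.

Let $\tau_n$ be a unit vector along the major axis of the image of the unit disc under $A_{x|n}$. Let $Q_n$ be the orthogonal projection onto $\tau_n^\perp$. Then
\[
\|A_{x|n+1}\|\,|Q_n\tau_{n+1}|\leq\|Q_nA_{x|n+1}\|\leq\|Q_nA_{x|n}\|=e_n\|A_{x|n}\|,
\]
so $|Q_n\tau_{n+1}|\leq5e_n$. The lines $\R\tau_n$ therefore converge, and their limit is $\tau(x)$. Equivariance follows from the description of $\tau$ by limit points.

By (\ref{nu-eq}), the measure $E\mapsto\nu(F_wE)$ is at most $C\nu$. By martingale convergence, its density at almost every $x$ is
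\[
\lim_{n\to\infty}\frac{H(z_0A_wA_{x|n})}{H(z_0A_{x|n})}.
\]
Along a subsequence, $A_{x|n}/\|A_{x|n}\|$ tends to $\tau(x)\xi$ for a real unit row $\xi$. Since $H(\lambda\xi)=|\lambda|^dH(\xi)$ for $\lambda\in\C$, the limit equals
\[
\frac{|z_0A_w\tau(x)|^d}{|z_0\tau(x)|^d}=|A_w\tau(x)|^d.\qedhere
\]
\end{proof}

\begin{lemma}\label{ergodic-lemma}
Let $E\subseteq K$ be a Borel set with $\nu(E)>0$ and $\nu(F_jE\setminus E)=0$ for all $j$. Then $\nu(E)=1$. Moreover, for every real $2\times2$ matrix $M$,
\begin{equation}\label{spread-eq}
\int_E|M\tau|^d\,d\nu\geq c\|M\|^d.
\end{equation}
\end{lemma}

\begin{proof}
If (\ref{spread-eq}) fails for every $c$, then by compactness some $M\neq0$ annihilates $\tau$ almost everywhere on $E$. So $\tau$ is almost everywhere equal to one line on $E$. By (\ref{conformal-eq}), each $F_j$ preserves null sets in both directions. Equivariance then makes this line invariant under every $A_j$. No such line exists.

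For every word $w$ we now have
\[
\nu(E\cap K_w)\geq\nu(F_wE)\geq c\|A_w\|^d\geq c'\nu(K_w).
\]
Hence $\nu(E\cap B)\geq c'\nu(B)$ for all Borel sets $B$. Take $B=K\setminus E$.
\end{proof}

\subsection{Identification of the Hausdorff Measure}

Let $Q_x$ be the orthogonal projection onto $\tau(x)^\perp$. Call $x$ \emph{regular} if it is not a vertex, $\tau(x)$ is defined, and
\[
\int_{B(x,r)}\|Q_y-Q_x\|\,d\nu(y)=o(r^d)\qquad(r\to0).
\]
By Lemma \ref{regular-lemma}, the measure $\nu$ is doubling. Lebesgue's differentiation theorem \cite{Heinonen} then shows that almost every point is regular.

By construction, the small cells containing $x$ are thin and aligned with $\tau(x)$. A geodesic starting at $x$ also passes through neighboring cells, whose addresses may have little in common with that of $x$. The next lemma controls these cells too.

\begin{lemma}\label{flat-lemma}
Let $x$ be regular and let $b>0$. Among the words $w$ such that $K_w$ meets $B(x,b\|A_w\|)$, we have
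\[
\|Q_xA_w\|=o(\|A_w\|)\qquad\text{as }\|A_w\|\to0.
\]
\end{lemma}

\begin{proof}
Such a cell lies in $B(x,(b+R)\|A_w\|)$. Apply (\ref{spread-eq}) with $E=K$, and then (\ref{conformal-eq}) and equivariance:
\[
c\|Q_xA_w\|^d\leq\int_K|Q_xA_w\tau|^d\,d\nu=\int_{K_w}|Q_x\tau(y)|^d\,d\nu(y).
\]
Since $|Q_x\tau(y)|^d\leq|Q_x\tau(y)|\leq\|Q_x-Q_y\|$, the last integral is $o(\|A_w\|^d)$.
\end{proof}

\begin{theorem}\label{similarity-thm}
If $x$ is regular and $j\in\{1,2,3\}$, then
\[
\lim_{y\to x}\frac{\rho(F_jx,F_jy)}{\rho(x,y)}=|A_j\tau(x)|.
\]
\end{theorem}

\begin{proof}
Put $J=|A_j\tau(x)|$ and fix $0<\varepsilon<1/(2R)$. For $y\neq x$ close to $x$, let $r=\rho(x,y)$ and $\Part=\Part(\varepsilon r)$.

We first compare the lengths of edges. Every $v\in\R^2$ satisfies
\[
\big||A_jv|-J|v|\big|\leq2|Q_xv|.
\]
Let $e=F_w\gamma$ be an edge of a cell $K_w$, $w\in\Part$, which meets $B(x,8r)$. Here $\gamma$ is an edge of $K$. Integrating the inequality with $v=A_w\gamma'$ gives
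\[
|\len(F_je)-J\len(e)|\leq C\|Q_xA_w\|.
\]
Lemma \ref{flat-lemma} applies with $b=40/\varepsilon$. Together with (\ref{length-eq}), it gives
\begin{equation}\label{edge-ratio-eq}
\len(F_je)=(J+o(1))\len(e)\qquad(r\to0),
\end{equation}
uniformly over these edges.

Now choose vertices $x'$ and $y'$ of cells of $\Part$ containing $x$ and $y$, respectively. Then $\rho(x,x')$ and $\rho(y,y')$ are at most $R\varepsilon r$, and $\rho(x',y')\leq2r$. By Lemma \ref{graph-lemma}, a path of length $\rho(x',y')$ joins $x'$ to $y'$ in the graph of $\Part$. It stays in $B(x,3r)$. Applying $F_j$ and (\ref{edge-ratio-eq}), we obtain
\[
\rho(F_jx',F_jy')\leq(J+o(1))\rho(x',y').
\]

For the reverse inequality, use the partition $\{kw:k\in\{1,2,3\},\ w\in\Part\}$. Its graph contains a path $\beta$ from $F_jx'$ to $F_jy'$ of length $\rho(F_jx',F_jy')\leq6r/5$. The point $F_jx$ is not a vertex, so it is at positive distance from the cells $K_k$ with $k\neq j$. For small $r$ we therefore have $\beta=F_j\alpha$, where $\alpha$ is a path from $x'$ to $y'$ in the graph of $\Part$. The length of $\alpha$ is at most $6r$, so $\alpha$ stays in $B(x,7r)$. By (\ref{edge-ratio-eq}),
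\[
\rho(F_jx',F_jy')=(J+o(1))\len(\alpha)\geq(J-o(1))\rho(x',y').
\]

Replacing $x',y'$ by $x,y$ changes each of the two distances by at most $2R\varepsilon r$. Hence
\[
\limsup_{y\to x}\left|\frac{\rho(F_jx,F_jy)}{\rho(x,y)}-J\right|\leq4R\varepsilon.
\]
Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{theorem}\label{hausdorff-thm}
The measure $\nu$ is the normalized Hausdorff measure $\Hm^d/\Hm^d(K)$.
\end{theorem}

\begin{proof}
Fix $j$ and a small $\eta>0$. By Theorem \ref{similarity-thm}, a set of full measure splits into countably many Borel sets $E_k$ with the following property. There are constants $J_k$ such that, for all distinct $x,y\in E_k$,
\[
\big||A_j\tau(x)|-J_k\big|\leq\eta,\qquad\left|\frac{\rho(F_jx,F_jy)}{\rho(x,y)}-J_k\right|\leq2\eta.
\]
To obtain this splitting, sort the regular points by the approximate value of $|A_j\tau(x)|$ and by an integer $n$ such that the ratio is within $\eta$ of its limit whenever $\rho(x,y)<1/n$. Then cut each piece into sets of diameter less than $1/n$.

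For Borel sets $E\subseteq E_k$, it follows that
\[
(J_k-2\eta)^d\Hm^d(E)\leq\Hm^d(F_jE)\leq(J_k+2\eta)^d\Hm^d(E).
\]
The Lipschitz map $F_j$ sends the remaining null set to a null set. Summing over $k$ and letting $\eta\to0$, we find
\[
\Hm^d(F_jE)=\int_E|A_j\tau|^d\,d\Hm^d
\]
for every Borel set $E\subseteq K$.

Let $g=d\Hm^d/d\nu$. Comparison with (\ref{conformal-eq}) gives $g\circ F_j=g$ almost everywhere. By Lemma \ref{ergodic-lemma}, every set $\{g>a\}$ has measure $0$ or $1$. Thus $g$ is constant.
\end{proof}

\begin{corollary}\label{singular-cor}
The measure $\nu$ is singular with respect to the self-affine measure $\mu$ defined by $\mu(K_w)=3^{-|w|}$.
\end{corollary}

\begin{proof}
Let $\sigma$ be the shift, equal to $F_j^{-1}$ on $K_j$ away from the vertices. The matrices $A_j$ are symmetric, so $\sum_j|A_j\tau|^dh(A_j\tau)=h(\tau)$. By (\ref{conformal-eq}), the measure $h(\tau)\nu$ is $\sigma$-invariant. It is ergodic by Lemma \ref{ergodic-lemma}, and so is the Bernoulli measure $\mu$.

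The two measures are not proportional. Indeed, for $w=1\cdots1$ of length $n$, the first gives $K_w$ a mass comparable to $(3/5)^{dn}$, and $(3/5)^d>9/25>1/3$. Distinct ergodic probability measures are mutually singular.
\end{proof}

\section{Asymptotics of the Spectral Triples}

\subsection{Spectral Triples Built on Curves}

The spectral triples of \cite{CIL,LS} are assembled from one-dimensional pieces. An arc of length $\lambda$ contributes an operator with simple eigenvalues $\pi(k+\frac12)/\lambda$, $k\in\Z$. A closed curve of length $\lambda$ contributes one with simple eigenvalues $2\pi(k+\frac12)/\lambda$. In both cases, a function acts by multiplication by its values along the curve.

On the harmonic gasket, one may take the direct sum over all edges of all cells, as in \cite{LLL}. One may also sum over the closed curves formed by the three edges of each cell, or combine the two constructions. The following hypothesis covers all of these.

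\begin{hypothesis}\label{main-hyp}
We are given a nonempty finite family $\mathscr G$ of Lipschitz curves in $K$, none of which is contained in a line. For each $\gamma\in\mathscr G$, let $T_\gamma$ be an invertible self-adjoint operator with compact resolvent on a nonzero Hilbert space $\mathscr J_\gamma$. We assume that $T_\gamma$ has $O(\Lambda)$ eigenvalues in $[-\Lambda,\Lambda]$. For each word $w$, let $\pi_{w,\gamma}$ be a unital representation of $C(K)$ on $\mathscr J_\gamma$ which factors through restriction to $K_w$. We set
\[
\pi=\bigoplus_{w,\gamma}\pi_{w,\gamma},\qquad D=\bigoplus_{w,\gamma}\frac{T_\gamma}{\len(F_w\gamma)}.
\]
We write $D_n$ for the part of $D$ indexed by the words with $|w|\leq n$.
\end{hypothesis}

For the edge construction, $D_n$ is the Dirac operator of the $n$-th approximating graph in \cite{LLL}. Eigenvalues are always counted with multiplicity.

\subsection{Counting Curves}

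The map $s\mapsto\Lop_s$ is analytic with values in the bounded operators on $\Hol$. The unit ball of $\Hol$ is relatively compact in $C(\PP)$. In this situation, Hennion's theorem \cite{Hennion} states that the inequalities (\ref{LY-eq}) bound the essential spectral radius by $\theta$. Thus, when $\operatorname{Re}s=d$, either $1-\Lop_s$ is invertible or $1$ is an isolated eigenvalue of finite algebraic multiplicity.

\begin{lemma}\label{resolvent-lemma}
The operator $1-\Lop_{d+\ii t}$ is invertible on $\Hol$ for all real $t\neq0$. There are a positive functional $m$ on $\Hol$ with $m(h)=1$, and a number $\chi>0$, such that
\[
(1-\Lop_s)^{-1}\varphi-\frac{m(\varphi)h}{\chi(s-d)}
\]
is holomorphic near $s=d$. Moreover, $\frac1N\sum_{n<N}\Lop_d^n\varphi\to m(\varphi)h$ for all $\varphi\in\Hol$.
\end{lemma}

\begin{proof}
Suppose $\Lop_{d+\ii t}\varphi=\varphi$ with $\varphi\neq0$, and put $\psi=\varphi/h$. For unit vectors $z$,
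\begin{equation}\label{markov-eq}
\psi(z)=\sum_jp_j(z)|zA_j|^{\ii t}\psi(zA_j),\qquad p_j(z)=\frac{H(zA_j)}{H(z)}.
\end{equation}
The $p_j$ are strictly positive and sum to $1$. Let $Y\subseteq\PP$ be the closed set where $|\psi|$ is maximal. Then $Y$ is invariant under every $A_j$, and on $Y$ we have
\begin{equation}\label{phase-eq}
\psi(z)=|zA_j|^{\ii t}\psi(zA_j).
\end{equation}

If $zu_j\neq0$, then $[zA_j^n]\to[u_j]$. So $Y$ contains some $[u_j]$, and then all three, since no two of the $u_j$ are orthogonal. A direct computation gives $[u_1A_3]=[u_2^\perp]$, so $Y$ also contains $[u_2^\perp]$. Apply (\ref{phase-eq}) with $j=2$ at $u_2$ and at $u_2^\perp$. This yields $(3/5)^{\ii t}=(1/5)^{\ii t}=1$. Since $\log3/\log5$ is irrational, $t=0$.

For $t=0$, the argument shows that a nonzero fixed function cannot vanish at $[u_1]$. Hence the fixed space is $\C h$. There is no Jordan block, because the powers of $\Lop_d$ are bounded. The spectral projection has the form $\varphi\mapsto m(\varphi)h$, and it is the limit of the Ces\`aro averages. In particular, $m$ is positive.

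For $s$ near $d$, analytic perturbation theory gives a simple eigenvalue $\kappa(s)$ of $\Lop_s$, with $\kappa(d)=1$ and
\[
\chi:=-\kappa'(d)=-m\Big(z\mapsto\sum_j|zA_j|^d\log|zA_j|\;h(zA_j)\Big)\geq\log\tfrac53.
\]
The stated form of the pole follows.
\end{proof}

We regard $\ell_\gamma$ as a function on $\PP$ by restricting it to unit vectors. For $\gamma\in\mathscr G$ it is Lipschitz and strictly positive. Hence $s\mapsto\ell_\gamma^s$ is analytic in $\Hol$, and $m(\ell_\gamma^d)>0$.

\begin{theorem}\label{count-thm}
For $\gamma\in\mathscr G$ and nonzero $z\in\C^2$,
\[
\#\{v:\ell_\gamma(zA_v)\geq1/\Lambda\}\sim\frac{m(\ell_\gamma^d)H(z)}{d\chi}\,\Lambda^d\qquad(\Lambda\to\infty).
\]
\end{theorem}

\begin{proof}
For $\operatorname{Re}s>d$, the operator $\Lop_s$ has spectral radius less than $1$ on $C(\PP)$. So the series below converges, and
\begin{equation}\label{series-eq}
\sum_v\ell_\gamma(zA_v)^s=|z|^s\big((1-\Lop_s)^{-1}\ell_\gamma^s\big)(z).
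\end{equation}
The inverses on $\Hol$ and on $C(\PP)$ agree wherever both exist. By Lemma \ref{resolvent-lemma}, the series therefore extends meromorphically to a neighborhood of $\{\operatorname{Re}s\geq d\}$. Its only pole there is a simple pole at $d$, with residue $m(\ell_\gamma^d)H(z)/\chi$.

The Wiener--Ikehara theorem \cite{Korevaar} states that if a series $\sum\lambda_v^{-s}$, with $\lambda_v>0$, has these properties and residue $a$, then $\#\{v:\lambda_v\leq\Lambda\}\sim a\Lambda^d/d$. Apply it with $\lambda_v=1/\ell_\gamma(zA_v)$.
\end{proof}

\subsection{The Weyl Law and the Spectral Measure}

We can now prove the conjecture of Lapidus and Sarhad. Since $d>1$, the following constant is finite and positive:
\[
\Vol=\frac{H(z_0)}{d\chi}\sum_{\gamma\in\mathscr G}\Tr\big(|T_\gamma|^{-d}\big)\,m(\ell_\gamma^d).
\]

\begin{theorem}\label{main-thm}
Assume Hypothesis \ref{main-hyp}. Let $d$ be the Hausdorff dimension of $(K,\rho)$, and let $\nu=\Hm^d/\Hm^d(K)$. Then the following hold for every $f\in C(K)$.
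\begin{enumerate}
\item The spectral dimension of $D$ is $d$. The function $\zeta(s)=\Tr|D|^{-s}$ extends meromorphically to a neighborhood of $\{\operatorname{Re}s\geq d\}$. Its only pole there is a simple pole at $d$, with residue $d\Vol$.
\item $\displaystyle\lim_{\Lambda\to\infty}\Lambda^{-d}\Tr\big(\pi(f)1_{[-\Lambda,\Lambda]}(D)\big)=\Vol\int_Kf\,d\nu$.
\item For every Dixmier trace, $\displaystyle\Tr_\omega\big(\pi(f)|D|^{-d}\big)=\Vol\int_Kf\,d\nu$.
\item The finite graphs recover the same measure:
\[
\lim_{n\to\infty}\frac1n\Tr\big(\pi(f)|D_n|^{-d}\big)=d\chi\Vol\int_Kf\,d\nu.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{regular-lemma} and Theorem \ref{hausdorff-thm}, $d$ and $\nu$ are the objects constructed in Section 2. By (\ref{length-eq}),
\begin{equation}\label{zeta-eq}
\zeta(s)=\sum_{\gamma\in\mathscr G}\Tr\big(|T_\gamma|^{-s}\big)\sum_v\ell_\gamma(z_0A_v)^s.
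\end{equation}
The first factor is holomorphic for $\operatorname{Re}s>1$. So (1) follows from the proof of Theorem \ref{count-thm}.

Let $E_w$ be the projection onto the summands whose word begins with $w$. It commutes with $D$ and with $\pi$. The number of eigenvalues of $D$ in $[-\Lambda,\Lambda]$ on the range of $E_w$ is
\[
N_w(\Lambda)=\sum_{\gamma\in\mathscr G}\sum_{\lambda}\#\{v:\ell_\gamma(z_0A_wA_v)\geq|\lambda|/\Lambda\},
\]
where $\lambda$ runs over the eigenvalues of $T_\gamma$. The count in Theorem \ref{count-thm} vanishes for small $\Lambda$, so it is at most $C\Lambda^d$ for all $\Lambda>0$. Each term above is therefore at most $C(\Lambda/|\lambda|)^d$. Dominated convergence and (\ref{nu-eq}) give
\begin{equation}\label{block-eq}
\lim_{\Lambda\to\infty}\Lambda^{-d}N_w(\Lambda)=\Vol\,\nu(K_w).
\end{equation}
Equivalently, the $k$-th nonzero eigenvalue of $E_w|D|^{-d}$ is asymptotic to $\Vol\nu(K_w)/k$. Hence
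\begin{equation}\label{block-trace-eq}
\Tr_\omega\big(E_w|D|^{-d}\big)=\Vol\,\nu(K_w).
\end{equation}
The Ces\`aro limit in Lemma \ref{resolvent-lemma} likewise gives
\begin{equation}\label{block-graph-eq}
\lim_{n\to\infty}\frac1n\Tr\big(E_w|D_n|^{-d}\big)=d\chi\Vol\,\nu(K_w).
\end{equation}

Fix $\varepsilon>0$, and choose $q\geq1$ such that $f$ varies by at most $\varepsilon$ on each cell of generation $q$. Split the Hilbert space into the part belonging to $D_{q-1}$ and the ranges of the $E_w$ with $|w|=q$. The operator $D_{q-1}$ has $O(\Lambda)$ eigenvalues in $[-\Lambda,\Lambda]$, and $|D_{q-1}|^{-d}$ is of trace class. So this part contributes nothing to (2), (3) or (4).

On the other parts, choose $x_w\in K_w$. Then
\[
\|\pi(f)E_w-f(x_w)E_w\|\leq\varepsilon.
\]
By positivity and (\ref{block-trace-eq}), the left side of (3) is within $\varepsilon\Vol$ of $\Vol\sum_{|w|=q}f(x_w)\nu(K_w)$. This sum is within $\varepsilon\Vol$ of $\Vol\int f\,d\nu$, which proves (3). The same argument, using (\ref{block-eq}) and (\ref{block-graph-eq}), proves (2) and (4).
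\end{proof}

\begin{remark}\label{corner-rmk}
The disagreement with \cite{AR} does not depend on the identification of $\nu$ with the Hausdorff measure. Let $w=1\cdots1$ have length $n$. By (\ref{block-trace-eq}) and (\ref{nu-eq}), the corner cell $K_w$ carries a share of the Dixmier trace comparable to $(3/5)^{dn}$. The identity $\sum_jA_j^2=\frac35I$ forces $d<2$. So this share is at least $c(9/25)^n$, which is exponentially larger than $3^{-n}$. Corollary \ref{singular-cor} shows more: the spectral measure is singular with respect to the self-affine measure.
\end{remark}

\subsection{A Remainder Estimate}

The proof of Lemma \ref{resolvent-lemma} used only that $\log3/\log5$ is irrational. A quantitative form of this fact gives a rate, by an argument of the kind introduced by Dolgopyat \cite{Dolgopyat}. Baker's theorem \cite{Baker} provides $c,B_0>0$ such that
\[
|a\log3-b\log5|\geq c\max\{|a|,|b|\}^{-B_0}\qquad\text{for all }(a,b)\in\Z^2\setminus\{0\}.
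\]
Take for $2\pi a$ and $2\pi b$ the multiples of $2\pi$ nearest to $t\log5$ and $t\log3$. It follows that
\begin{equation}\label{baker-eq}
|(3/5)^{\ii t}-1|+|(1/5)^{\ii t}-1|\geq c|t|^{-B_0}\qquad(|t|\geq10).
\end{equation}

\begin{lemma}\label{polynomial-lemma}
There is $B>0$ such that $\|(1-\Lop_{d+\ii t})^{-1}\|_{\Hol\to\Hol}\leq C|t|^B$ for $|t|\geq10$.
\end{lemma}

\begin{proof}
Let $\varphi\in\Hol$ be nonzero, and put $\psi=\varphi/h$. Normalize so that $\|\psi\|_\infty=\psi(z)=1$ for some unit vector $z$. Let $\eta=\|(1-\Lop_{d+\ii t})\varphi\|_\Hol$. The case $n=1$ of (\ref{LY-eq}) gives $\|\varphi\|_\Hol\leq C(|t|+\eta)$. It therefore suffices to bound $\eta$ below by a constant times a negative power of $|t|$. We may assume $\eta\leq1$, so that $[\psi]\leq C|t|$.

Equation (\ref{markov-eq}) now holds with an error $O(\eta)$. Let $p>0$ be a lower bound for the $p_j$, and iterate the equation $q$ times at $z$. Up to an error $O(q\eta)$, this writes $1$ as an average of the numbers
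\[
a_w=|zA_w|^{\ii t}\psi(zA_w),\qquad|w|=q,
\]
with weights at least $p^q$. These numbers lie in the unit disc, where $|a-1|^2\leq2(1-\operatorname{Re}a)$. Consequently, for every $n\geq1$,
\[
|a_w-1|\leq C(n\eta p^{-2n})^{1/2}\qquad\text{whenever }|w|\leq2n+2.
\]

Choose $j$ with $|zu_j|\geq\frac12$. For $w=j^n2^n$, the line $[zA_w]$ is within $C3^{-n}$ of $[u_2]$. For $w=j^n1^n3$, it is within $C3^{-n}$ of $[u_2^\perp]$. With $\lambda=3/5$ in the first case and $\lambda=1/5$ in the second, we get
\[
|a_{w2}-\lambda^{\ii t}a_w|\leq C|t|3^{-nd/2}.
\]
Together with (\ref{baker-eq}), this yields
\[
c|t|^{-B_0}\leq C(n\eta p^{-2n})^{1/2}+C|t|3^{-nd/2}.
\]
Choose $n=O(\log|t|)$ so that the last term is at most half of the left side. The required lower bound for $\eta$ follows.
\end{proof}

\begin{theorem}\label{remainder-thm}
Assume Hypothesis \ref{main-hyp}. There is $\beta>0$ such that the number $N(\Lambda)$ of eigenvalues of $D$ in $[-\Lambda,\Lambda]$ satisfies
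\[
N(\Lambda)=\Vol\Lambda^d\Big(1+O\big((\log\Lambda)^{-\beta}\big)\Big).
\]
\end{theorem}

\begin{proof}
The function $S(x)=e^{-dx}N(e^x)$ is bounded by Theorem \ref{main-thm}, and it vanishes near $-\infty$. For $\operatorname{Re}s>0$, the Laplace transform of $S-\Vol1_{[0,\infty)}$ is
\[
G(s)=\frac{\zeta(d+s)}{d+s}-\frac{\Vol}{s}.
\]
By Theorem \ref{main-thm}, $G$ extends holomorphically across the imaginary axis. By (\ref{series-eq}), (\ref{zeta-eq}) and Lemma \ref{polynomial-lemma}, both $G(\ii t)$ and its derivative grow at most polynomially. For the derivative, we use
\[
\partial_s(1-\Lop_s)^{-1}=(1-\Lop_s)^{-1}(\partial_s\Lop_s)(1-\Lop_s)^{-1}.
\]

Fix a nonnegative Schwartz function $\phi$ of integral one whose Fourier transform is supported in $[-1,1]$. For $T\geq1$, let $\phi_T(x)=T\phi(Tx)$. Fourier inversion on the line $\operatorname{Re}s=\sigma$, followed by $\sigma\downarrow0$, gives
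\[
\big((S-\Vol1_{[0,\infty)})*\phi_T\big)(x)=\frac1{2\pi}\int_{-T}^TG(\ii t)\,\widehat\phi(t/T)\,e^{\ii tx}\,dt.
\]
One integration by parts shows that $(S*\phi_T)(x)=\Vol+O(T^{B_1}/x)$ for $x\geq1$, with some $B_1>0$.

Put $\varepsilon=T^{-1/2}$. The mass of $\phi_T$ outside $[-\varepsilon,\varepsilon]$ is $O(\varepsilon)$. Since $S$ is bounded and $e^{dx}S(x)$ is nondecreasing,
\[
(S*\phi_T)(x-\varepsilon)-C\varepsilon\leq S(x)\leq(S*\phi_T)(x+\varepsilon)+C\varepsilon.
\]
Thus $S(x)-\Vol=O(T^{-1/2}+T^{B_1}/x)$ for $x\geq2$. Choosing $T=x^{1/(2B_1)}$ completes the proof.
\end{proof}

\section{Future Directions}

The argument leaves several questions open.
\begin{itemize}\setlength{\itemsep}{5pt}
\item Theorem \ref{remainder-thm} saves only a power of $\log\Lambda$. A strip to the left of $\operatorname{Re}s=d$ in which $\zeta$ has no poles and grows polynomially would save a power of $\Lambda$. It would also be a first step toward locating the other complex dimensions of the harmonic gasket.

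\item The counting argument uses few features of the matrices, and \cite{GL} provides a substitute for it in much greater generality. The identification of the Hausdorff measure depends on Theorem \ref{edge-thm}. It would be interesting to know which other harmonically embedded fractals have a spectral measure proportional to their Hausdorff measure.

\item We have not determined the law of the tangent direction $\tau$ under $\nu$. By (\ref{conformal-eq}), this law determines the Hausdorff measure of every cell. We do not know whether it is absolutely continuous.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AR} A. Arauza Rivera, \emph{Spectral triples for the variants of the Sierpi\'nski gasket}, J. Fractal Geom. \textbf{6} (2019), 205--246; arXiv:1709.00755.

\bibitem{Baker} A. Baker, \emph{Transcendental number theory}, Cambridge University Press, 1975.

\bibitem{CIL} E. Christensen, C. Ivan, and M. L. Lapidus, \emph{Dirac operators and spectral triples for some fractal sets built on curves}, Adv. Math. \textbf{217} (2008), 42--78.

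\bibitem{Connes} A. Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem{Dolgopyat} D. Dolgopyat, \emph{Prevalence of rapid mixing in hyperbolic flows}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 1097--1114.

\bibitem{FK} D.-J. Feng and A. K\"aenm\"aki, \emph{Equilibrium states of the pressure function for products of matrices}, Discrete Contin. Dyn. Syst. \textbf{30} (2011), 699--708.

\bibitem{GI} D. Guido and T. Isola, \emph{Spectral triples for nested fractals}, J. Noncommut. Geom. \textbf{11} (2017); arXiv:1601.08208.

\bibitem{GL} Y. Guivarc'h and \'E. Le Page, \emph{Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{52} (2016), 503--574.

\bibitem{Heinonen} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem{Hennion} H. Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. \textbf{118} (1993), 627--634.

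\bibitem{Kajino12} N. Kajino, \emph{Heat kernel asymptotics for the measurable Riemannian structure on the Sierpinski gasket}, Potential Anal. \textbf{36} (2012), 67--115.

\bibitem{Kajino13} N. Kajino, \emph{Analysis and geometry of the measurable Riemannian structure on the Sierpi\'nski gasket}, Contemp. Math. \textbf{600} (2013), 91--133.

\bibitem{Kigami93} J. Kigami, \emph{Harmonic metric and Dirichlet form on the Sierpinski gasket}, Pitman Res. Notes Math. Ser. \textbf{283} (1993), 201--218.

\bibitem{Kigami08} J. Kigami, \emph{Measurable Riemannian geometry on the Sierpinski gasket: the Kusuoka measure and the Gaussian heat kernel estimate}, Math. Ann. \textbf{340} (2008), 781--804.

\bibitem{Korevaar} J. Korevaar, \emph{Tauberian theory: a century of developments}, Springer, 2004.

\bibitem{Kusuoka} S. Kusuoka, \emph{Dirichlet forms on fractals and products of random matrices}, Publ. Res. Inst. Math. Sci. \textbf{25} (1989), 659--680.

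\bibitem{Lalley} S. P. Lalley, \emph{Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits}, Acta Math. \textbf{163} (1989), 1--55.

\bibitem{LLL} T.-M. Landry, M. L. Lapidus, and F. Latr\'emoli\`ere, \emph{Metric approximations of spectral triples on the Sierpi\'nski gasket and other fractal curves}, Adv. Math. \textbf{385} (2021), 107771; arXiv:2010.06921.

\bibitem{LS} M. L. Lapidus and J. J. Sarhad, \emph{Dirac operators and geodesic metric on the harmonic Sierpinski gasket and other fractal sets}, J. Noncommut. Geom. \textbf{8} (2014), 947--985; arXiv:1212.0878.

\bibitem{Sullivan} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{50} (1979), 171--202.

\bibitem{Teplyaev} A. Teplyaev, \emph{Energy and Laplacian on the Sierpi\'nski gasket}, Proc. Sympos. Pure Math. \textbf{72}, Part 1 (2004), 131--154.

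\end{thebibliography}

\end{document}
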